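\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Geodesic polygons and periodic orbits in twisted disc bundles]
{Geodesic polygons and non-contractible periodic orbits in twisted disc bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J46; 58E05; 70H12}
\keywords{Twisted cotangent bundles, Non-contractible periodic orbits,
Discrete action functional, Linking}

\begin{abstract}
We give a finite-dimensional proof of a theorem of Gong: a compactly supported
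Hamiltonian on a twisted disc bundle which is sufficiently negative on the zero
section has a $1$-periodic orbit in a prescribed atoroidal free homotopy class,
provided that the magnetic form is small. We replace the action by a Riemann sum
over geodesic polygons and find almost critical points by means of the Brouwer
degree. The proof uses no Floer homology and does not assume the untwisted case,
due to Weber.

The argument also removes the growth hypothesis on the magnetic form, and it
gives an explicit smallness condition which is uniform in the Hamiltonian enough
to bound the restricted Biran--Polterovich--Salamon capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of positive
dimension, $\pi:T^*M\to M$ is its cotangent bundle, and
$D_RT^*M=\{(q,p):|p|<R\}$. A closed $2$-form $\sigma$ on $M$ determines the
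\emph{twisted symplectic form}
$$\omega_\sigma=-d(p\,dq)+\pi^*\sigma .$$
With $S^1=\mathbb R/\mathbb Z$, a smooth function $H$ on $S^1\times D_RT^*M$ has a
Hamiltonian vector field given by $\iota(X_{H,\sigma})\omega_\sigma=dH_t$. We look
for solutions of
$$\dot x(t)=X_{H,\sigma}(t,x(t)),\qquad t\in S^1,$$
whose projection to $M$ lies in a given free homotopy class $\alpha$.

For $\sigma=0$ and compactly supported $H$, such orbits were found by Biran,
Polterovich and Salamon~\cite{BPS} on flat tori and negatively curved manifolds,
and by Weber~\cite{We} on every $M$. Niche~\cite{Ni} considered small $\sigma$ in
negative curvature. Gong~\cite{Gong} treated every $M$, for atoroidal classes and
small multiples of a form whose lift to the universal cover has a primitive of at
most linear growth. All these papers use filtered Floer homology. Gong proves
that it is invariant under the deformation of the symplectic form, by means of a
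quadratic isoperimetric inequality, and then applies Weber's computation of it in
terms of the loop space. Groman and Merry~\cite{GM} have constructed symplectic
cohomology for arbitrary $\sigma$, in a non-quantitative form.

Our purpose is to prove Gong's theorem directly. We extend $H$ with a slope
slightly larger than the minimal length in $\alpha$, and we discretize the action
on a vector bundle over a space of geodesic $N$-gons. The discrete action tends to
$-\infty$ on one fibre and is large on a section. A fibre cannot be pushed off a
section, so there are almost critical points of large action. They converge to an
orbit as $N\to\infty$. The polygons have length bounded independently of $N$, so
the magnetic term is a bounded perturbation and no isoperimetric inequality is
needed.

The ingredients have a long history. Linking arguments for the Hamiltonian action
on cotangent bundles go back to Hofer and Viterbo~\cite{HV}; see also Asselle and
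Starostka~\cite{AS}. So does the idea of modifying the Hamiltonian at infinity and
excluding the new orbits by their action. Weber~\cite[Section~1]{We} records
Viterbo's expectation that the techniques of \cite{HV} should give multiplicity
results. Broken geodesic methods for Hamiltonian systems were developed by
Chaperon~\cite{Ch}, Gol\'e~\cite{Go} and Viterbo~\cite{Vi}. The setting closest to
ours is that of Kragh~\cite{Kr}, who works with $\sigma=0$ on the cotangent bundle
of a space of polygons. From him we borrow the device of stopping the flow in the
base when an edge becomes long. Our degree argument is that of Rabinowitz's saddle
point theorem~\cite{Ra}, and the almost critical points are of Cerami's
type~\cite{Ce}. What we add is the combination of these ideas in the twisted
setting, with a discretization that need not be exact and a choice of section that
gives a uniform estimate. No result of the papers just cited is used in the proofs.

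\subsection{Main results}

For $\alpha\in[S^1,M]$ fix a shortest closed geodesic $q_\alpha:S^1\to M$ in
$\alpha$, constant if $\alpha$ is trivial, and let $l_\alpha$ be its length. Let
$\mathscr P_\alpha(H,\sigma)$ be the set of $1$-periodic orbits of $X_{H,\sigma}$
which project to loops in $\alpha$.

\begin{definition}
The class $\alpha$ is \emph{$\sigma$-atoroidal} if $\int f^*\sigma=0$ for every
smooth $f:S^1\times S^1\to M$ such that $f(0,\cdot)$ represents $\alpha$.
\end{definition}

The following is \cite[Theorem~1.6]{Gong}, with the growth hypothesis on $\sigma$
deleted.

\begin{theorem}\label{thm:1}
Let $\sigma$ be a closed $2$-form on $M$ and let $\alpha$ be $\sigma$-atoroidal.
Suppose that $H\in C^\infty(S^1\times D_RT^*M)$ has compact support and
$$\sup_{S^1\times M}H<-Rl_\alpha .$$
Then there is $\delta_0=\delta_0(H,g,\sigma,\alpha)>0$ such that
$\mathscr P_\alpha(H,\delta\sigma)\neq\emptyset$ whenever $|\delta|<\delta_0$.
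\end{theorem}

We prove it in a quantitative form. Let $|\sigma|_g$ be the maximum of $\sigma$ on
orthonormal pairs. For $r\ge l_\alpha$ put
$$a_\alpha(r)=\sup_\gamma\,\inf_w\,\operatorname{area}(w),$$
where $\gamma$ runs over the Lipschitz loops in $\alpha$ of length at most $r$,
and $w:[0,1]\times S^1\to M$ over the Lipschitz homotopies from $q_\alpha$ to
$\gamma$. This number is finite (Lemma~\ref{lem:area}) and does not involve
$\sigma$.

\begin{theorem}\label{thm:2}
Let $\sigma$ be a closed $2$-form on $M$, let $\alpha$ be $\sigma$-atoroidal, and
let $H\in C^\infty(S^1\times D_RT^*M)$ have compact support. Suppose that
$c>Rl_\alpha$ and $\ell>0$ satisfy
\begin{gather}
H(t,q,p)\le -c+\ell|p|\quad\text{on }S^1\times D_RT^*M,\label{e:cone}\\
2\,a_\alpha(\ell+1)\,|\sigma|_g<c-Rl_\alpha .\label{e:small}
\end{gather}
Then there is $x\in\mathscr P_\alpha(H,\sigma)$ with $(t,x(t))\in\supp H$ for some
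$t$.
\end{theorem}

Since $H$ vanishes near $|p|=R$, condition \eqref{e:cone} forces
$\ell\ge c/R>l_\alpha$.

\subsection{Applications}

The first application contains Niche's theorem, as stated in
\cite[Theorem~1.7]{Gong}.

\begin{corollary}\label{cor:1}
Let $g$ have negative curvature, let $\alpha$ be any class, and let $H$ be
compactly supported with $\inf_{S^1\times M}H>Rl_\alpha$. There is
$\delta_0(H,g,\alpha)>0$ such that $\mathscr P_{-\alpha}(H,\sigma)\ne\emptyset$ for
all closed $\sigma$ with $|\sigma|_g<\delta_0$.
\end{corollary}

The second contains the bounds on the restricted Biran--Polterovich--Salamon
capacity in \cite[Theorems~1.10 and~1.11]{Gong}, from which Gong derives his
almost existence theorems. Here no lower bound on $H$ and no margin between
$\supp H$ and the boundary are prescribed.

\begin{corollary}\label{cor:2}
Let $0<\rho<R$ and $c>Rl_\alpha$. There is $\delta_0(g,\alpha,R,\rho,c)>0$ with
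the following property. If $\sigma$ is closed, $|\sigma|_g<\delta_0$ and $\alpha$
is $\sigma$-atoroidal, then $\mathscr P_\alpha(H,\sigma)\neq\emptyset$ for every
compactly supported $H\le0$ on $S^1\times D_RT^*M$ with $H\le-c$ on
$S^1\times D_\rho T^*M$.
\end{corollary}

Section~\ref{sec:2} introduces the discrete action and computes its gradient.
Section~\ref{sec:3} produces almost critical points. In Section~\ref{sec:4} we pass
to the limit and comment on the hypotheses.

\section{The discrete action functional}\label{sec:2}

In Sections~\ref{sec:2} and~\ref{sec:3} we assume the hypotheses of
Theorem~\ref{thm:2}.

\subsection{Preliminaries}

Identify $T^*M$ with $TM$ by $g$. For a function $K$ on $S^1\times TM$, let
$\nabla_qK$ and $\nabla_pK$ be its horizontal and vertical gradients for the
Levi-Civita connection. Define $Y:TM\to TM$ by
$\langle Yu,u'\rangle=\sigma(u,u')$. Then Hamilton's equation for $x=(q,p)$ reads
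\begin{equation}\label{e:ham}
\dot q=\nabla_pK,\qquad \nabla_tp=-\nabla_qK+Y\dot q .
\end{equation}

For a Lipschitz loop $\gamma$ in $\alpha$ set $\Phi(\gamma)=\int w^*\sigma$, where
$w$ is a Lipschitz homotopy from $q_\alpha$ to $\gamma$. Two choices of $w$ form a
torus, which is homotopic to a smooth one. As $\sigma$ is closed and $\alpha$ is
atoroidal, $\Phi$ is well defined. For a piecewise smooth variation $\gamma_s$ of
$\gamma$ with variation field $J$,
\begin{equation}\label{e:dPhi}
\frac{d}{ds}\Big|_{s=0}\Phi(\gamma_s)=\int_0^1\sigma(J,\dot\gamma)\,dt
=-\int_0^1\langle Y\dot\gamma,J\rangle\,dt .
\end{equation}

\begin{lemma}\label{lem:area}
For every $r\geq l_\alpha$ the number $a_\alpha(r)$ is finite, and
$|\Phi(\gamma)|\le a_\alpha(r)|\sigma|_g$ if $\gamma$ has length at most $r$.
\end{lemma}

\begin{proof}
Reparametrizing $\gamma$ with constant speed is a homotopy of zero area, so it
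suffices to consider $r$-Lipschitz loops. By the Arzel\`a--Ascoli theorem there are
finitely many such loops $\gamma_1,\dots,\gamma_k$ in $\alpha$ such that every
other one, $\gamma$, is uniformly within half the injectivity radius of some
$\gamma_i$. Join $q_\alpha$ to $\gamma_i$ by a fixed homotopy, and $\gamma_i$ to
$\gamma$ along shortest geodesics. The Lipschitz constant of the second homotopy
is bounded in terms of $g$ and $r$. Hence $a_\alpha(r)<\infty$. The estimate
follows from $|\int w^*\sigma|\le|\sigma|_g\operatorname{area}(w)$.
\end{proof}

\subsection{Extension of the Hamiltonian}

Put $\kappa=a_\alpha(\ell+1)|\sigma|_g$ and $b=c-\kappa$. By \eqref{e:small} we can
choose $\mu>l_\alpha$ and $R'>R$ with
\begin{equation}\label{e:gap}
\mu R'+\kappa<b .
\end{equation}
In particular $\mu<c/R\le\ell$. Take a smooth $h:[0,\infty)\to[0,\infty)$ with
$h=0$ on $[0,R]$, $0\le h'\le\mu$ everywhere, and $h'=\mu$ on $[R',\infty)$. Then
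\begin{equation}\label{e:h}
h(r)\ge\mu(r-R'),\qquad rh'(r)-h(r)\le\mu R' .
\end{equation}
Extend $H$ by zero and define
$$K(t,q,p)=H(t,q,p)+h(|p|).$$
For $|p|\ge R$ we have $K\le\ell(|p|-R)\le\ell|p|-c$. Together with \eqref{e:cone}
this gives
\begin{equation}\label{e:coneK}
K(t,q,p)\le-c+\ell|p|\quad\text{on }S^1\times TM .
\end{equation}
Both $\nabla_qK=\nabla_qH$ and $\nabla_pK$ are bounded. Set
$$L=2+\sup|\nabla_pK|>l_\alpha .$$

\subsection{The action of a polygon}

Let $N\ge3$ be so large that $L/N$ is less than the injectivity radius, and write
$t_j=j/N$ for $j\in\mathbb Z/N\mathbb Z$. If $q=(q_j)\in M^N$ satisfies
$d(q_j,q_{j+1})<L/N$ for all $j$, let $\gamma_q$ be the loop which runs from $q_j$
to $q_{j+1}$ along the shortest geodesic during $[t_j,t_{j+1}]$. Let $Q\subset M^N$
be the open set of those $q$ for which $\gamma_q$ represents $\alpha$. We write
$$v_j=N\exp_{q_j}^{-1}(q_{j+1})\in T_{q_j}M$$
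for the initial velocity of the $j$-th edge, and $P_j:T_{q_j}M\to T_{q_{j+1}}M$ for
parallel transport along it. Thus $|v_j|<L$, and $\gamma_q$ has length
$\frac1N\sum_j|v_j|<L$.

Give $Q$ the metric $\langle\xi,\eta\rangle_N=\frac1N\sum_j\langle\xi_j,\eta_j\rangle$,
with norm $\|\cdot\|$. At a point $(q,p)\in TQ$ we abbreviate $K(t_j,q_j,p_j)$ by
$K_j$, and likewise for the gradients of $K$. The \emph{discrete action} is the
smooth function
\begin{equation}\label{e:S}
S:TQ\to\mathbb R,\qquad
S(q,p)=\frac1N\sum_j\big(\langle p_j,v_j\rangle-K_j\big)-\Phi(\gamma_q).
\end{equation}
Its horizontal and vertical gradients $\nabla_qS$ and $\nabla_pS$ are taken with
respect to $\langle\cdot,\cdot\rangle_N$. From now on $N$ is large, and the
constants $C$ and those in $O(\cdot)$ depend only on $g$, $\sigma$ and $K$.

\begin{lemma}\label{lem:grad}
At every point of $TQ$,
\begin{align}
(\nabla_pS)_j&=v_j-\nabla_pK_j,\label{e:gp}\\
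(\nabla_qS)_j&=-N(p_j-P_{j-1}p_{j-1})-\nabla_qK_j
+\tfrac12Y(v_j+P_{j-1}v_{j-1})+\varepsilon_j,\label{e:gq}
\end{align}
where $|\varepsilon_j|\le C(1+|p_{j-1}|+|p_j|)/N$.
\end{lemma}

\begin{proof}
The first formula is immediate. For the second, move the single vertex $q_j$ with
unit velocity $\xi$, keeping $p_j$ parallel, and let $s$ be the parameter of this
variation. The variation field $J$ of $\gamma_q$ vanishes except on the two edges
at $q_j$. On each of them it is a Jacobi field, equal to $\xi$ at $q_j$ and to $0$
at the other end.

In a parallel orthonormal frame along such an edge we have $|J''|\le C|J|$, because
$|\dot\gamma_q|<L$. Let $u$ be the difference between $J$ and the affine function
with the same end values. Since $u$ vanishes at both ends of an interval of length
$1/N$,
$$\max|u|\le N^{-1}\max|u'|\le N^{-2}\max|J''|\le CN^{-2}(1+\max|u|).$$
Hence $u=O(N^{-2})$ and $u'=O(N^{-1})$. Using
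$\nabla_s\partial_t\gamma_q=\nabla_tJ$, we obtain
\begin{gather*}
\nabla_sv_j=-N\xi+O(N^{-1}),\qquad
\nabla_sv_{j-1}=NP_{j-1}^{-1}\xi+O(N^{-1}),\\
\int_0^1\langle Y\dot\gamma_q,J\rangle\,dt
=\frac1{2N}\big\langle Y(v_j+P_{j-1}v_{j-1}),\xi\big\rangle+O(N^{-2}).
\end{gather*}
By \eqref{e:dPhi} and \eqref{e:S},
$$\langle(\nabla_qS)_j,\xi\rangle
=\langle p_j,\nabla_sv_j\rangle+\langle p_{j-1},\nabla_sv_{j-1}\rangle
-\langle\nabla_qK_j,\xi\rangle+N\int_0^1\langle Y\dot\gamma_q,J\rangle\,dt ,$$
and substitution gives \eqref{e:gq}.
\end{proof}

\section{Almost critical points}\label{sec:3}

\subsection{A fibre and a section}

Let $q^0=(q_\alpha(t_j))_j\in Q$, so that $\gamma_{q^0}=q_\alpha$, and let
$F=T_{q^0}Q$.

\begin{lemma}\label{lem:link}
The set $F\cap\{S\ge b\}$ is compact. Moreover, $TQ$ has a continuous section
$\psi$ with $\psi(q^0)=0$ and $S(q,\psi(q))\ge b$ for all $q\in Q$.
\end{lemma}

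\begin{proof}
On $F$ we have $|v_j|=l_\alpha<\mu$ and $\Phi=0$. By \eqref{e:h},
$$S(q^0,p)\le-\frac{\mu-l_\alpha}{N}\sum_j|p_j|+\mu R'-\min H ,$$
which proves the first assertion.

Put $T=a_\alpha(L)|\sigma|_g$, so that $|\Phi(\gamma_q)|\le T$ on $Q$. Define
$$\psi(q)_j=T\,(|v_j|-\ell)_+\,\frac{v_j}{|v_j|},$$
where $r_+=\max(r,0)$ and the expression is read as $0$ when $v_j=0$. As
$l_\alpha<\ell$, we have $\psi(q^0)=0$. For $p=\psi(q)$, inequality \eqref{e:coneK}
gives $\langle p_j,v_j\rangle-K_j\ge c+|p_j|(|v_j|-\ell)$, and therefore
$$S(q,\psi(q))\ge c+T\cdot\frac1N\sum_j(|v_j|-\ell)_+^2-\Phi(\gamma_q).$$
If $\gamma_q$ has length at most $\ell+1$, the right side is at least
$c-\kappa=b$. Otherwise the mean of the numbers $(|v_j|-\ell)_+$ exceeds $1$, hence
so does the mean of their squares. The right side is then at least
$c+T-T\ge b$.
\end{proof}

\subsection{The descending flow}

\begin{proposition}\label{prop:ac}
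For every large $N$ there is $(q,p)\in TQ$ with $S(q,p)\ge b$ and
\begin{equation}\label{e:ac}
\max_j|(\nabla_qS)_j|\le\frac1N,\qquad
\max_j|(\nabla_pS)_j|\le\frac1N,\qquad
|\langle p,\nabla_pS\rangle_N|\le\frac1N .
\end{equation}
\end{proposition}

\begin{proof}
The integer $N$ is fixed throughout this proof.

\smallskip\noindent\textbf{Step 1.}
The set $\{q\in Q:\max_j|v_j|\le L-1\}$ is compact. Choose a smooth compactly
supported $\chi:Q\to[0,1]$ which equals $1$ on it, and let $\phi^s$ be the flow on
$TQ$ defined by
$$\partial_sq=-\chi(q)\,\nabla_qS,\qquad \nabla_sp=-\nabla_pS .$$
Along a trajectory, $q$ is constant or stays in $\supp\chi$, and
$\|\nabla_sp\|\le2L$ by \eqref{e:gp}. So the flow is complete. It decreases $S$:
$$\frac{d}{ds}S=-e,\qquad e:=\chi\|\nabla_qS\|^2+\|\nabla_pS\|^2 .$$

\smallskip\noindent\textbf{Step 2.}
We claim that some trajectory starting in $F$ stays in $\{S\ge b\}$ for all
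$s\ge0$. The sets
$$Z_s=\{z\in F:S(\phi^s(z))\ge b\},\qquad s\ge0,$$
are closed and decrease with $s$, and $Z_0$ is compact by Lemma~\ref{lem:link}. It
is therefore enough to show that each $Z_s$ is nonempty.

For $z\in F$ write $\phi^s(z)=(q(s),p(s))$. Let $f_s(z)\in F$ be the parallel
transport of $p(s)-\psi(q(s))$ back to $q^0$ along $q|_{[0,s]}$. The map
$(s,z)\mapsto f_s(z)$ is continuous, and $f_0$ is the identity of $F$. If
$f_s(z)=0$, then $\phi^s(z)$ lies on the graph of $\psi$, so $z\in Z_s\subset Z_0$.
Consequently, if $B\subset F$ is an open ball about $0$ containing $Z_0$, no $f_s$
vanishes on $\partial B$. Homotopy invariance of the Brouwer degree gives
$\deg(f_s,B,0)=1$. Thus $f_s$ has a zero, and $Z_s\neq\emptyset$.

\smallskip\noindent\textbf{Step 3.}
Along the trajectory just found, $I=\int_0^\infty e\,ds$ is finite. By the
Cauchy--Schwarz inequality,
$$\|p(s)\|\le\|p(0)\|+\sqrt{Is}.$$
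Since $1/s$ is not integrable at infinity, there are $s_k\to\infty$ with
$s_ke(s_k)\to0$. At these times $\|\nabla_pS\|\to0$ and
$\|p\|\,\|\nabla_pS\|\to0$. By \eqref{e:gp} and the definition of $L$, we then have
$\max_j|v_j|\le L-1$ for large $k$. Hence $\chi=1$ there, and
$\|\nabla_qS\|\to0$ as well. For large $k$ the point $(q(s_k),p(s_k))$ satisfies
\eqref{e:ac}.
\end{proof}

\section{Proofs of the main theorems and remarks}\label{sec:4}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
For each large $N$ let $(q,p)$ be the point given by Proposition~\ref{prop:ac}.

\smallskip\noindent\textbf{Step 1.}
We show that $(t_j,q_j,p_j)\in\supp H$ for some $j$. If not, then $K=h(|p|)$ near
each of these points. By \eqref{e:gp} and \eqref{e:ac} we get
$|v_j|\le\mu+1/N\le\ell+1$ for all $j$, so $|\Phi(\gamma_q)|\le\kappa$. Now
\eqref{e:gp}, \eqref{e:ac} and \eqref{e:h} give
\begin{align*}
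b\le S(q,p)&=\langle p,\nabla_pS\rangle_N
+\frac1N\sum_j\big(|p_j|h'(|p_j|)-h(|p_j|)\big)-\Phi(\gamma_q)\\
&\le\frac1N+\mu R'+\kappa .
\end{align*}
For large $N$ this contradicts \eqref{e:gap}.

\smallskip\noindent\textbf{Step 2.}
We bound $m=\max_j|p_j|$ independently of $N$. As $\nabla_qK$ and the $v_j$ are
bounded, \eqref{e:gq} and \eqref{e:ac} imply
$$\big|\,|p_j|-|p_{j-1}|\,\big|\le|p_j-P_{j-1}p_{j-1}|\le\frac CN+\frac{Cm}{N^2}.$$
By Step~1 some $|p_j|$ is less than $R$. Summing from that index, we find
$m\le R+C+Cm/N$. Thus $m\le2(R+C)$ once $N\ge2C$. Lemma~\ref{lem:grad} and
\eqref{e:ac} now yield
\begin{align}
v_j&=\nabla_pK_j+O(N^{-1}),\label{e:d1}\\
N(p_j-P_{j-1}p_{j-1})&=-\nabla_qK_j+\tfrac12Y(v_j+P_{j-1}v_{j-1})+O(N^{-1}).
\label{e:d2}
\end{align}

\smallskip\noindent\textbf{Step 3.}
We pass to the limit. Let $p(t)$ be the vector field along $\gamma_q$ which has
$p(t_j)=p_j$ and is affine in a parallel frame on each edge. Put
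$x_N(t)=(\gamma_q(t),p(t))$. On $[t_{j-1},t_j]$ the fields $\dot\gamma_q$ and
$\nabla_tp$ are parallel, with values $P_{j-1}v_{j-1}$ and $N(p_j-P_{j-1}p_{j-1})$
at the right end. So the loops $x_N$ lie in a fixed compact set and have uniformly
bounded speed. It follows that, in a parallel frame, the components of
$\nabla_pK(t,x_N(t))$, $\nabla_qK(t,x_N(t))$ and $Y$ vary by $O(N^{-1})$ over an
edge.

Applying \eqref{e:d1} at both ends of the edge, we get
$v_j=P_{j-1}v_{j-1}+O(N^{-1})$. Then \eqref{e:d1} and \eqref{e:d2} give
$$\dot\gamma_q=\nabla_pK(t,x_N)+O(N^{-1}),\qquad
\nabla_tp=-\nabla_qK(t,x_N)+Y\dot\gamma_q+O(N^{-1}).$$
By \eqref{e:ham} this means that $\dot x_N=X_{K,\sigma}(t,x_N)+O(N^{-1})$ away from
the times $t_j$. By the Arzel\`a--Ascoli theorem a subsequence of $x_N$ converges
uniformly to a loop $x$, whose projection again represents $\alpha$. Passing to
the limit in the integrated equation, in local coordinates, shows that
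$\dot x=X_{K,\sigma}(t,x)$.

By Step~1 and the compactness of $\supp H$, we have $(t,x(t))\in\supp H$ for some
$t$. Every point of $\{|p|=R\}$ is a rest point of $X_{K,\sigma}$, so $x$ never
reaches this hypersurface. Hence $x$ stays in $D_RT^*M$, where $K=H$, and
$x\in\mathscr P_\alpha(H,\sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
Take $c=-\sup_{S^1\times M}H>Rl_\alpha$ and $\ell=\sup|\nabla_pH|$. The mean value
theorem in the fibres gives \eqref{e:cone}. The class $\alpha$ is
$\delta\sigma$-atoroidal for every $\delta$, and $\delta\sigma$ satisfies
\eqref{e:small} if
$$|\delta|<\delta_0:=\frac{c-Rl_\alpha}{1+2a_\alpha(\ell+1)|\sigma|_g}.$$
Theorem~\ref{thm:2} now applies to $H$ and $\delta\sigma$.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:1} and Corollary~\ref{cor:2}}

\begin{proof}
In negative curvature $M$ is aspherical (Cartan--Hadamard) and abelian subgroups of
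$\pi_1(M)$ are trivial or infinite cyclic (Preissmann). So every map from a torus
to $M$ factors, up to homotopy, through a circle, and every class is atoroidal for
every closed $\sigma$. Apply Theorem~\ref{thm:2} to $\bar H(t,x)=-H(-t,x)$, with $c$
and $\ell$ chosen for $\bar H$ as in the preceding proof. Reversing time in the
resulting orbit proves Corollary~\ref{cor:1}.

In Corollary~\ref{cor:2} every admissible $H$ satisfies \eqref{e:cone} with
$\ell=c/\rho$. Hence $\delta_0=(c-Rl_\alpha)/(1+2a_\alpha(c/\rho+1))$ has the
required property.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
For Theorem~\ref{thm:1} alone one can take $\psi=0$. Indeed, with
$\ell=\sup|\nabla_pH|$ we have $L=\ell+2$. If $\kappa$ is defined as
$a_\alpha(\ell+2)|\sigma|_g$, and $\sigma$ is so small that $2\kappa<c-Rl_\alpha$,
then $S(q,0)\ge c-\kappa$ on all of $Q$. The section in Lemma~\ref{lem:link} serves
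only to make the smallness condition independent of the derivatives of $H$. Some
dependence on $H$ is unavoidable; see \cite{Ni} and \cite[Proposition~5.2]{Gong}.
\end{remark}

\begin{remark}
Atoroidality was used only to define $\Phi$, but it cannot be dropped. Let $M$ be a
flat $2$-torus, let $\sigma$ be a nonzero multiple of its area form, and let $H$
depend only on $p$. Then \eqref{e:ham} gives $\dot p=Y\dot q$ with $Y$ constant and
invertible, so every periodic orbit is contractible.
\end{remark}

\end{document}
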